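\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Deep-water waves with closed particle paths]
{Non-uniqueness and rigidity of Gerstner's wave among deep-water
waves with closed particle paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerstner's trochoidal wave of 1802 is a periodic gravity wave on deep
water in which every particle path is closed. It is customarily
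treated as the only such wave. We prove that there are others. For
every prime $m$, infinitely many curves of waves with closed particle
paths and $m$ crests per minimal period bifurcate from Gerstner's
family. We also prove that every wave with closed paths, speed $c$ and
period $L$ satisfies $c^2\le gL/2\pi$, with equality only for
Gerstner's wave. This second result needs no symmetry and allows
overhanging profiles and discontinuous vorticity. The proofs treat the
vorticity as a Lagrange multiplier, which removes the zero Fourier mode
from the height equation. Gerstner's waves minimize the resulting
action within their own period, while their subharmonic Morse index
tends to infinity as the crest sharpens to a cusp.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents }

\section{Introduction}

This paper concerns two-dimensional periodic gravity waves with
vorticity on water of infinite depth. A travelling wave usually
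transports mass: after one period a particle does not return to its
starting point. Gerstner's wave is the classical exception, since all
of its particles move on circles. We ask whether the absence of
transport characterizes it.

\smallskip
\emph{Is Gerstner's wave the only periodic travelling wave on deep
water all of whose particle paths are closed?}
\smallskip

The answer is no. Theorem \ref{thm:main} gives infinitely many families
of counterexamples. They are classical solutions of large amplitude,
without stagnation points. On the other hand, Theorem \ref{thm:rigid}
shows that the answer is yes for waves that travel at least as fast as
the linear wave of the same period. Thus Gerstner's waves are exactly
the fastest waves with closed paths.

The main difficulty is that the vorticity cannot be prescribed. It has
to be chosen so that the drift vanishes on every streamline at once,
and the problem becomes nonlocal. Moreover, the new waves bifurcate
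from finite-amplitude Gerstner waves, whose linearization does not
separate in the usual way.

\subsection{The historical background}

Gerstner's solution \cite{Gerstner} was verified rigorously in
\cite{Constantin01}. Stokes \cite{Stokes} found that irrotational waves
carry a forward drift, and Constantin \cite{Constantin06} and Henry
\cite{Henry} proved that Stokes waves contain no closed paths.
Dubreil-Jacotin \cite{Dubreil} constructed small waves with general
small vorticity, which include both types. Small waves with closed
paths in finite depth were studied by Kravtchenko and Daubert \cite{KD}.
Flows without drift have also been reported in the laboratory
\cite{Monismith}.

In deep water, zero drift is commonly identified with Gerstner's wave;
see \cite[Section 3.3]{Russell} for a recent instance. The closest
uniqueness theorem that we know is due to Kalisch \cite{Kalisch}, see
also \cite{Matioc}. It assumes that the pressure is constant along
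every streamline. To our knowledge the question above has not been
decided before.

Global bifurcation for a prescribed vorticity function was developed by
Constantin and Strauss \cite{CS04,CS11} in finite depth and by Hur
\cite{Hur06,Hur11} in deep water. Gui, Wang, Yang and Zhang \cite{GWYZ}
recently treated deep water with piecewise smooth vorticity. In
\cite{Hur11,GWYZ} the zero Fourier mode of the height function destroys
the Fredholm property, and \cite{GWYZ} controls it by an exact mean-flux
identity. Our starting point is that this mode measures the drift. If
one prescribes the mode and lets the mean flux determine the vorticity,
the Fredholm property holds without regularization.

Several ideas below come from earlier work. The variational form of the
height equation is that of \cite{CSS}. Relations between drift, kinetic
energy and Lagrangian mean level go back to Longuet-Higgins \cite{LH}.
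They were developed in \cite{Pizzo,Blaser}, and \cite{Blaser} writes
the averaged action in Lagrangian Fourier variables. We combine such
relations with Hurwitz's proof of the isoperimetric inequality. The
method of deducing bifurcation from an unbounded Morse index is due to
Plotnikov \cite{Plotnikov} and to Buffoni, Dancer and Toland
\cite{BDT}. The latter obtained the subharmonic bifurcations of Stokes
waves that had been seen numerically in \cite{CSaff}, and Kozlov
\cite{Kozlov} treated a fixed vorticity function in finite depth. In
those works the index grows because of a corner at the crest. Here the
limiting crest is a cusp, the vorticity becomes unbounded, and the index
within one wavelength stays equal to zero.

\subsection{The plan of the paper}

Section 2 contains the formulations and the two theorems. In Section 3
we eliminate the vorticity and show that the action is a quadratic form
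along each particle path. Section 4 studies the linearization at
Gerstner's wave. Its main step is Lemma \ref{lem:cusp}, which finds many
negative directions inside the thin crest. Sections 5 and 6 prove the
two theorems.

\section{Equivalent formulations and main results}

\subsection{Governing equations in velocity field formulation}

Let $(u,v)$ be the velocity in the frame in which the water at great
depth is at rest. We use coordinates $(x,y)$ moving with the wave at
speed $c>0$. The fluid domain $\Omega$ lies below an embedded,
$L$-periodic $C^1$ curve $S$, which is not flat and need not be a graph.
The equations are
\begin{equation}\label{euler}
\begin{cases}
u_x+v_y=0&\text{in }\Omega,\\
(u-c)u_x+vu_y=-P_x,\quad (u-c)v_x+vv_y=-P_y-g&\text{in }\Omega,\\
P=P_{atm},\quad (u-c,v)\text{ is tangent to }S&\text{on }S,\\
(u,v)\to(0,0)&\text{as }y\to-\infty.
\end{cases}
\end{equation}
A particle at a point where $(u,v)=(c,0)$ travels with the wave forever,
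so its path is not closed. We may therefore exclude such points.

\subsection{Governing equations in stream function formulation}

Put $\psi_y=u-c$ and $\psi_x=-v$. By a \emph{wave} we mean an
$L$-periodic function $\psi\in C^1(\overline\Omega)$ such that, for some
$\gamma\in L^\infty_{\rm loc}[0,\infty)$ and $Q\in\R$,
\begin{equation}\label{stream}
\begin{cases}
-\Delta\psi=\gamma(\psi)&\text{in }\mathcal D'(\Omega),\\
\psi=0,\quad |\nabla\psi|^2+2gy=Q&\text{on }S,\\
\nabla\psi\ne0&\text{in }\overline\Omega,\\
\nabla\psi\to(0,-c)&\text{uniformly as }y\to-\infty.
\end{cases}
\end{equation}
Then $\psi\in W^{2,r}_{\rm loc}(\Omega)$ for all $r<\infty$. With
$\Gamma(p)=\int_0^p\gamma(-s)\dd s$, the pressure is given by
\begin{equation}\label{pressure}
\widetilde P:=P-P_{atm}+gy=\tfrac12Q-\tfrac12|\nabla\psi|^2+\Gamma(-\psi).
\end{equation}

Since $\psi$ has no critical points, each streamline
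$\Sigma_p=\{\psi=-p\}$, $p\le0$, is a simple closed curve around the
cylinder $(\R/L\Z)\times\R$. A particle travels once around it, from
right to left, in the time
\[
T(p)=\int_{\Sigma_p}\frac{\dd s}{|\nabla\psi|}.
\]
In the rest frame it has then moved the distance $cT(p)-L$. Hence
\begin{equation}\label{closed}
\text{all particle paths are closed}\iff T(p)=L/c\ \text{ for all }p\le0.
\end{equation}
\emph{Gerstner's wave} of wavelength $2\pi/k$ and steepness
$\rho\in(0,1)$ has $c^2=g/k$. Up to translation its streamlines are
\begin{equation}\label{trochoid}
kx=a-r\sin a,\qquad ky=\log r+r\cos a,\qquad a\in\R,
\end{equation}
for $0<r\le\rho$, and particles move along them with $\dot a=-kc$. As
$\rho\to1$ the surface tends to a cycloid.

\subsection{Governing equations in height function formulation}

Suppose that $\psi_y<0$. We measure velocities in units of $c$, so that
$c=1$ and $g$ is replaced by $\kappa=g/c^2$. Put $q=x$, $p=-\psi$ and
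$h(q,p)=y$. Then $\psi_y=-1/h_p$ and $\psi_x=h_q/h_p$. On
$D=\T\times(-\infty,0)$, where $\T=\R/L\Z$, problem \eqref{stream}
becomes
\begin{equation}\label{height}
\begin{cases}
\displaystyle\Big(\frac{h_q}{h_p}\Big)_q
+\Big(\Gamma(p)-\frac{1+h_q^2}{2h_p^2}\Big)_p=0&\text{in }D,\\[2mm]
\displaystyle\frac{1+h_q^2}{2h_p^2}+\kappa h=\frac Q2&\text{on }p=0,\\[2mm]
\nabla h\to(0,1)&\text{as }p\to-\infty.
\end{cases}
\end{equation}
Write $\langle f\rangle$ for the mean of $f$ over $q\in\T$. Since
$T=L\langle h_p\rangle$, the paths are closed exactly when
$\langle h_p\rangle\equiv1$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $m$ be a prime and $L=2\pi m$. There are numbers
$0<\rho_1<\rho_2<\cdots$ with
\[
\rho_j<1-\frac1{100j^2},\qquad \lim_{j\to\infty}\rho_j=1,
\]
and with the following property. For each $j$ there is a real-analytic
curve $[0,1)\ni t\mapsto(h^t-p,\kappa^t)\in H^4(D)\times\R$ such that
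$h^t$ is an even classical solution of \eqref{height}, with
$\inf h^t_p>0$ and a $C^1$ vorticity function depending on $t$, and:
\begin{itemize}
\item[(1)] at $t=0$ the solution is Gerstner's wave of wavelength $2\pi$
and steepness $\rho_j$;
\item[(2)] for every $t$, all particle paths are closed;
\item[(3)] for $t>0$, the free surface has minimal period $2\pi m$ and
exactly $m$ crests per period. In particular it is not a trochoid.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:rigid}
Consider any wave \eqref{stream} for which $T$ is nondecreasing in $p$.
Then
\begin{equation}\label{periodineq}
T(0)^2\ge\frac{2\pi L}{g},
\end{equation}
with equality if and only if it is a Gerstner wave of wavelength $L$. In
particular, every wave with closed particle paths satisfies
\[
c^2\le\frac{gL}{2\pi},
\]
with equality if and only if it is a Gerstner wave of wavelength $L$.
\end{theorem}

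\begin{remark}
\begin{itemize}
\item[(1)] For the waves of Theorem \ref{thm:main} with small $t$, the
ratio $2\pi c^2/gL$ is close to $1/m$. Every prime $m$ has a bifurcation
point below the steepness $0.99$.
\item[(2)] Theorem \ref{thm:rigid} applies to irrotational waves. For
these, Parseval's identity in the plane of the complex potential writes
$T(p)$ as a series in $e^{4\pi p/cL}$ with nonnegative coefficients. So
the surface drift $c-L/T(0)$ of a Stokes wave exceeds
$c-\sqrt{gL/2\pi}$.
\item[(3)] The waves of \cite{GWYZ} with a true vorticity jump
$[\gamma]$ never have all paths closed. By \eqref{height}, $T'$ jumps at
the interface by $-[\gamma]\int h_p^3(1+h_q^2)^{-1}\dd q\ne0$.
\item[(4)] We do not decide whether there is a wave with closed paths,
one crest per period and $c^2<gL/2\pi$. We also do not follow the new
curves globally.
\end{itemize}
\end{remark}

\section{The projected problem and Gerstner's flow}

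Write $h=p+w$ and $\PP f=f-\langle f\rangle$. For $1+w_p>0$ let
\[
F(\nabla w)=\frac{w_q^2+w_p^2}{2(1+w_p)}.
\]
The gradient $DF=(F_1,F_2)$ and the Hessian of $F$ are given by
\begin{equation}\label{hess}
F_1=\frac{h_q}{h_p},\qquad F_2=\frac12-\frac{1+h_q^2}{2h_p^2},\qquad
D^2F\,\nabla\phi\cdot\nabla\phi
=\frac1{h_p}\Big(\phi_q-\frac{h_q}{h_p}\phi_p\Big)^2+\frac{\phi_p^2}{h_p^3}.
\end{equation}
In particular $F$ is strictly convex. We study the problem
\begin{equation}\label{proj}
\PP\dv DF(\nabla w)=0\ \text{ in }D,\qquad
\PP F_2(\nabla w)=\kappa w\ \text{ on }p=0,\qquad
\langle w\rangle\equiv0,
\end{equation}
in which the vorticity does not appear.

\begin{lemma}[Elimination of the vorticity]\label{lem:equiv}
A wave with $\psi_y<0$ and closed paths gives, after a vertical
translation, a weak solution $w\in C^1(\overline D)$ of \eqref{proj}.
Conversely, a solution $w\in H^4(D)$ of \eqref{proj} with
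$\inf(1+w_p)>0$ and $\kappa>0$ gives a classical solution of
\eqref{height} with closed paths and $\gamma\in C^1$.
\end{lemma}

\begin{proof}
If $\langle h_p\rangle\equiv1$, a vertical translation makes
$\langle w\rangle\equiv0$. Applying $\PP$ to \eqref{height} gives
\eqref{proj}. Conversely, $w\in H^4(D)$ belongs to $C^2(\overline D)$
and $\nabla w\to0$ as $p\to-\infty$. Define
\[
\Gamma(p)=\langle F_2(\nabla w)\rangle(0)-\langle F_2(\nabla w)\rangle(p).
\]
This function is $C^2$, because $F_2(\nabla w)\in H^3(D)$. With this
$\Gamma$ and a suitable $Q$, \eqref{proj} is \eqref{height}, and
$\langle h_p\rangle\equiv1$.
\end{proof}

Gerstner's wave with $k=\kappa=1$ is $w=w^\rho$, where
\begin{equation}\label{gerstner}
w^\rho=r\cos a+\frac{r^2}2,\qquad q=a-r\sin a,\qquad
re^{-r^2/2}=\rho e^{-\rho^2/2}e^p,\quad |r|<1.
\end{equation}
Indeed, differentiation gives
\begin{equation}\label{gder}
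h_p=\frac1{1-r\cos a},\qquad F_1=-r\sin a,\qquad F_2=w^\rho-r^2.
\end{equation}
Hence $\langle w^\rho\rangle=0$, $\PP F_2=w^\rho$ and
$\partial_qF_1=-w^\rho_p$, which is \eqref{proj}.

Formula \eqref{gerstner} makes sense for $-1<\rho<1$, and $w^0=0$. It
has the form $w^\rho=\mathcal G(q,\rho e^{-\rho^2/2}e^p)$. Here
$\mathcal G$ is real analytic on $\R\times(-e^{-1/2},e^{-1/2})$,
periodic in $q$, and $\mathcal G(q,0)=0$. By Cauchy's estimates, all
derivatives of $w^\rho$ are $O(e^p)$, locally uniformly for complex
$\rho$ near $(-1,1)$. Thus $\rho\mapsto w^\rho$ is real analytic into
every $H^k(D)$. Also
\begin{equation}\label{shift}
\partial_\rho w^\rho=\frac{1-\rho^2}{\rho}\,\partial_pw^\rho
\qquad(0<\rho<1).
\end{equation}

Until the end of Section 5 we fix $m\ge2$ and $L=2\pi m$. Let $\HH$ be
the space of $\phi\in H^1(D)$ that are even in $q$ and satisfy
$\langle\phi\rangle\equiv0$. Put $X^k=\HH\cap H^k(D)$ and $X=X^4$. Let
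$Y^k$ consist of the even pairs with zero mean in
$H^{k-2}(D)\times H^{k-3/2}(\T)$. Since $H^3(D)$ is a Banach algebra,
\[
\mathcal F(w,\kappa)=\Big(-\PP\dv DF(\nabla w),\
\big(\PP F_2(\nabla w)-\kappa w\big)\big|_{p=0}\Big)
\]
is a real-analytic map from $\{w\in X:\inf(1+w_p)>0\}\times\R$ to
$Y^4$. Define
\[
(\phi,\chi)_S=\int_\T\phi(q,0)\chi(q,0)\dd q,\qquad
\mathcal E(w)=\int_DF(\nabla w),\qquad \mathcal N(w)=\tfrac12(w,w)_S.
\]
We let $(f_1,f_2)\in Y^k$ act on $\chi\in\HH$ by
$\int_Df_1\chi+\int_\T f_2\chi(\cdot,0)$. Then
$\mathcal F(w,\kappa)=\mathcal E'(w)-\kappa\mathcal N'(w)$. From
\eqref{gerstner},
\begin{equation}\label{Nprime}
\mathcal N(w^\rho)=\pi m\Big(\frac{\rho^2}2-\frac{\rho^4}4\Big),\qquad
(w^\rho,\partial_\rho w^\rho)_S=\pi m\rho(1-\rho^2).
\end{equation}
With $\A=D^2F(\nabla w^\rho)$, the second variation of
$\mathcal E-\mathcal N$ at $w^\rho$ is
\[
B_\rho(\phi,\chi)=\int_D\A\nabla\phi\cdot\nabla\chi-(\phi,\chi)_S.
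\]

The next lemma expresses $B_\rho$ along particle paths. For $L$-periodic
functions $\xi,\eta$ of one variable $s$, let $\tilde\eta$ be $\eta$
minus its mean, and put
\begin{equation}\label{W}
\mathcal W(\xi,\eta)=\int_0^L\big(\xi_s^2+\eta_s^2+2\eta\xi_s\big)\dd s
=\int_0^L\big((\xi_s+\tilde\eta)^2+\eta_s^2-\tilde\eta^2\big)\dd s.
\end{equation}

\begin{lemma}[The action along a path]\label{lem:action}
Let $\phi\in X$ and $p\le0$, and let $h=p+w^\rho$. Define
\begin{equation}\label{dots}
\dot\xi=-\frac1{h_p}\int_0^q\phi_p\dd q',\qquad \dot\eta=\phi+h_q\dot\xi,
\end{equation}
regarded as functions of $s$ through $q=s-r\sin s$. Then
\begin{equation}\label{second}
\int_\T\big(\A\nabla\phi\cdot\nabla\phi-2\phi\phi_p\big)\dd q
=\mathcal W(\dot\xi,\dot\eta).
\end{equation}
Consequently
$B_\rho(\phi,\phi)=\int_{-\infty}^0\mathcal W(\dot\xi,\dot\eta)\dd p$.
\end{lemma}

\begin{proof}
For $w\in X$ with $1+w_p>0$, introduce the travel time
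$s=\int_0^q(1+w_p)\dd q'$. Put $\xi(s)=q(s)-s$ and $\eta(s)=w(q(s),p)$.
These functions are $L$-periodic because $\langle w_p\rangle=0$. We have
$\xi_s=-w_p/(1+w_p)$, $\eta_s=w_q/(1+w_p)$ and
$w_p\dd q=-\xi_s\dd s$. Therefore
\begin{equation}\label{first}
\int_\T\big(F(\nabla w)-ww_p\big)\dd q=\tfrac12\mathcal W(\xi,\eta).
\end{equation}
For $w^\rho$ we get $s=a$, $\xi=-r\sin s$ and $\tilde\eta=r\cos s$. By
\eqref{W}, this pair lies in the null space of the bilinear form of
$\mathcal W$.

Now take $w=w^\rho+\varepsilon\phi$. The corresponding pair is $C^2$ in
$(\varepsilon,s)$, and its $\varepsilon$-derivative at $\varepsilon=0$
is \eqref{dots}. So the right side of \eqref{first} equals
$\frac12\varepsilon^2\mathcal W(\dot\xi,\dot\eta)+o(\varepsilon^2)$.
Comparing the terms of order $\varepsilon^2$ gives \eqref{second}. The
last assertion follows from $(\phi,\phi)_S=2\int_D\phi\phi_p$.
\end{proof}

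When $m=1$, Wirtinger's inequality gives $\mathcal W\ge0$. Then
\eqref{first} shows that Gerstner's waves are absolute minimizers of
$\mathcal E-\mathcal N$.

\section{The linearization at Gerstner's wave}

\subsection{The Fredholm property and the co-periodic kernel}

\begin{lemma}[Fredholm property]\label{lem:fred}
Let $|\rho|<1$ and $k\in\{2,3,4\}$. The operator
\[
\mathcal L\phi=\big(-\PP\dv(\A\nabla\phi),\ \PP(\A\nabla\phi)_2|_{p=0}\big)
\]
is an isomorphism from $X^k$ onto $Y^k$. Hence
$D_w\mathcal F(w^\rho,1):X\to Y^4$ is Fredholm of index zero, and every
null vector of $B_\rho$ in $\HH$ belongs to $X$.
\end{lemma}

\begin{proof}
The matrix $\A=(A_{ij})$ is uniformly positive definite, and all its
derivatives are bounded. By Poincar\'e's inequality in $q$, the form
$\int_D\A\nabla\phi\cdot\nabla\chi$ is coercive on functions with zero
mean. So $\mathcal L\phi=(f_1,f_2)\in Y^k$ has a unique weak solution
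with zero mean in $H^1(D)$, and it is even. Difference quotients in $q$
preserve the zero mean and give $\partial_q^l\nabla\phi\in L^2(D)$ for
$l\le k-1$.

Put $\Theta=\PP(A_{21}\phi_q+A_{22}\phi_p)$. The equation and the
condition $\langle\phi_p\rangle=0$ give
\begin{gather*}
\Theta_p=-f_1-\partial_q(A_{11}\phi_q+A_{12}\phi_p),\\
\phi_p=\frac1{A_{22}}\left(\Theta-A_{21}\phi_q
-\frac{\langle A_{22}^{-1}(\Theta-A_{21}\phi_q)\rangle}
{\langle A_{22}^{-1}\rangle}\right).
\end{gather*}
These formulas trade one $p$-derivative of $\nabla\phi$ for one
$q$-derivative. Induction on the number of $p$-derivatives gives
$\phi\in H^k(D)$.

The operator $D_w\mathcal F(w^\rho,1)$ differs from $\mathcal L$ by the
compact map $\phi\mapsto(0,-\phi|_{p=0})$. A null vector of $B_\rho$
solves $\mathcal L\phi=(0,\phi|_{p=0})$, so we can apply the first
assertion with $k=2,3,4$ in turn.
\end{proof}

Split $\HH=\HH_0\oplus\HH_1$, where $\HH_0$ consists of the
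$2\pi$-periodic functions and
\[
\HH_1=\Big\{\phi\in\HH:\ \sum_{l\in\Z/m\Z}\phi(q+2\pi l,p)=0\Big\}.
\]
Since $\A$ is $2\pi$-periodic, the splitting is orthogonal for $B_\rho$
and for $(\cdot,\cdot)_S$. We shall use the following consequence of
coercivity:
\begin{equation}\label{trace}
\text{a null vector of $B_\rho$ that vanishes on $p=0$ is zero.}
\end{equation}

\begin{lemma}[Co-periodic kernel]\label{lem:kernel}
For $0<\rho<1$, the null space of $B_\rho$ in $\HH_0$ is spanned by
$\partial_\rho w^\rho$.
\end{lemma}

\begin{proof}
Differentiating $\mathcal F(w^\rho,1)=0$ shows that $\partial_\rho w^\rho$
is a null vector. It is nonzero by \eqref{Nprime}. Let $\phi\in\HH_0$ be
any null vector, so that $\phi\in X$. The functions \eqref{dots} are
$2\pi$-periodic, and Wirtinger's inequality gives
$\mathcal W(\dot\xi,\dot\eta)\ge0$ for each $p$. By Lemma
\ref{lem:action} and continuity, equality holds for every $p\le0$.

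Since $\dot\eta$ is even and $\dot\xi$ is odd, at $p=0$ we obtain
$\dot\eta=C_1\cos s+C_2$ and $\dot\xi=-C_1\sin s$. Thus
\[
\phi(q,0)=C_1(\cos s+h_q\sin s)+C_2,
\]
and $\langle\phi\rangle=0$ determines $C_2$ linearly from $C_1$. By
\eqref{trace}, the null space has dimension at most one.
\end{proof}

\subsection{The subharmonic Morse index}

Let $i(\rho)$ be the Morse index of $B_\rho$ on $\HH_1$. Call $\rho$
\emph{degenerate} if $B_\rho$ has a nonzero null vector in $\HH_1$.

\begin{lemma}[Discreteness]\label{lem:discrete}
The degenerate values form a closed discrete subset of $(-1,1)$ that
does not contain $0$. The index $i$ is finite, it is locally constant
away from these values, and $i(0)=m-1$.
\end{lemma}

\begin{proof}
The form $B_\rho$ is a coercive form, analytic in $\rho$, minus a
compact form. This gives finiteness and local constancy. At $\rho=0$ we
have $\A=I$. The elements of $\HH_1$ are sums of modes
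$\phi_n(p)\cos(nq/m)$ with $n\ge1$ and $m\nmid n$. For a given value
$\phi_n(0)$, the minimum of
\[
\int_{-\infty}^0\Big(\phi_n'^2+\frac{n^2}{m^2}\phi_n^2\Big)\dd p-\phi_n(0)^2
\]
is $(n/m-1)\phi_n(0)^2$. Hence $B_0$ is nondegenerate on $\HH_1$ with
index $m-1$. Discreteness follows from the analytic Fredholm theorem.
\end{proof}

We now construct negative directions. They depend only on the physical
height and are supported in the crests. By Lemma \ref{lem:action}, no
$2\pi$-periodic function with zero mean is a negative direction. With
several crests per period, however, the constraint of zero mean can be
met by cancellation between different crests.

\begin{lemma}[Growth of the index]\label{lem:cusp}
Let $j\ge1$ be an integer and $\rho=1-1/(100j^2)$. Then
$i(\rho)\ge3j\lfloor m/2\rfloor$.
\end{lemma}

\begin{proof}
\emph{Step 1: Test functions in one crest.}
Use the physical coordinates \eqref{trochoid} with $k=1$. On the surface
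put
\[
U(a)=1-\rho\cos a,\qquad x_S(a)=a-\rho\sin a,\qquad
y_S(a)=\log\rho+\rho\cos a.
\]
Given $\varphi\in C_c^\infty(0,\pi/6)$, define $f(y_S(a))=\varphi(a)$ for
$0<a<\pi/6$, and $f=0$ elsewhere. Let $\phi^0=f(y)$ in the part of the
fluid where $|x|<\pi$, and $\phi^0=0$ in the rest of the period. This
function is smooth and even, and its support is a compact part of the
crest at $x=0$.

As a function of $(q,p)$, it satisfies $\nabla\phi^0=f'(y)\nabla h$ for
$|q|<\pi$. So the first square in \eqref{hess} vanishes. Since
$\dd x\dd y=h_p\dd q\dd p$,
\[
B_\rho(\phi^0,\phi^0)=\iint_{\Omega\cap\{|x|<\pi\}}\frac{f'(y)^2}{h_p^2}\dd x\dd y
-2\int_0^{\pi/6}\varphi^2U\dd a.
\]
At height $y=y_S(a)$ the crest has width $2x_S(a)=2\int_0^aU\le2aU(a)$.
At every fluid point of that height, \eqref{trochoid} and \eqref{gder}
give
\[
0<\frac1{h_p}=1-y+\log r\le1-y+\log\rho=U(a).
\]
Also $|\dd y|=\rho\sin a\dd a$, and
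$a/(\rho\sin a)\le\pi/(3\rho)<11/10$ on $(0,\pi/6)$. Therefore
\begin{equation}\label{oneD}
B_\rho(\phi^0,\phi^0)\le\frac{11}5\int_0^{\pi/6}U^3\varphi_a^2\dd a
-2\int_0^{\pi/6}U\varphi^2\dd a.
\end{equation}

\emph{Step 2: Counting negative directions.}
Put $\tau=\int_0^a\dd a'/U$ and $G=U\varphi$. Let $\tau_1$ be the value
of $\tau$ at $a=\pi/6$. Integration by parts gives
\[
\int U^3\varphi_a^2\dd a=\int_0^{\tau_1}\Big(G_\tau^2+\frac{U_{\tau\tau}}UG^2\Big)\dd\tau,
\qquad \int U\varphi^2\dd a=\int_0^{\tau_1}G^2\dd\tau.
\]
Since $\rho\ge0.99$ and $a\le\pi/6$, we have $U<0.15$. Thus
\[
\frac{U_{\tau\tau}}U=U_a^2+UU_{aa}=\rho^2\sin^2a+U\rho\cos a\le\frac25.
\]
It follows from \eqref{oneD} that
\begin{equation}\label{oneD2}
B_\rho(\phi^0,\phi^0)\le\frac{11}5\int_0^{\tau_1}\Big(G_\tau^2-\frac12G^2\Big)\dd\tau.
\end{equation}
The length of the interval is
\[
\tau_1=\frac2{\sqrt{1-\rho^2}}
\arctan\left(\sqrt{\frac{1+\rho}{1-\rho}}\,\tan\frac\pi{12}\right)
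>\frac{20j}{\sqrt2}\arctan3>5\pi j.
\]
So the first $3j$ Dirichlet eigenvalues $(n\pi/\tau_1)^2$ are less than
$9/25<1/2$. By density, the right side of \eqref{oneD2} is negative
definite on a $3j$-dimensional subspace of $C_c^\infty(0,\tau_1)$. We
obtain a $3j$-dimensional space $E$ of functions $\phi^0$ on which
$B_\rho$ is negative definite.

\emph{Step 3: The constraint.}
Consider the functions
\[
\phi=\sum_{l\in\Z/m\Z}\phi^0_l(q-2\pi l,p),\qquad
\phi_l^0\in E,\quad \phi^0_{-l}=\phi^0_l,\quad \sum_l\phi_l^0=0.
\]
They are even, and the sum of their $2\pi$-translates vanishes. In
particular they have zero mean, so they belong to $\HH_1$. They form a
space of dimension $3j\lfloor m/2\rfloor$. The summands have disjoint
supports, so $B_\rho(\phi,\phi)=\sum_lB_\rho(\phi_l^0,\phi_l^0)<0$
unless $\phi=0$.
\end{proof}

The next lemma will limit the increase of the index at a single point.

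\begin{lemma}[Crossing form]\label{lem:cross}
Let $\rho\in(0,1)$, and let $K$ be the null space of $B_\rho$ in
$\HH_1$. The form $\partial_\rho B_\rho$ is positive definite on a
subspace of $K$ of codimension at most $m-1$.
\end{lemma}

\begin{proof}
Let $z\in K$. Then $z\in X$ and $z_p\in\HH_1$, so $B_\rho(z,z_p)=0$. By
\eqref{shift} and \eqref{second},
\begin{align*}
\frac{\rho}{1-\rho^2}(\partial_\rho B_\rho)(z,z)
&=\int_D\A_p\nabla z\cdot\nabla z
=\int_{p=0}\A\nabla z\cdot\nabla z\dd q-2\int_D\A\nabla z\cdot\nabla z_p\\
&=\int_{p=0}\big(\A\nabla z\cdot\nabla z-2zz_p\big)\dd q
=\mathcal W(\dot\xi,\dot\eta)\big|_{p=0}.
\end{align*}
The sum of the $2\pi$-translates of $\int_0^qz_p\dd q'$ is constant and
odd, hence zero. Therefore the sum of the $2\pi$-translates of
$\dot\eta$ vanishes, and $\dot\eta=\sum_{m\nmid n}c_n\cos(ns/m)$ on
$p=0$.

Impose the $m-1$ linear conditions $c_1=\dots=c_{m-1}=0$. Only
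frequencies larger than $1$ remain. By \eqref{W}, $\mathcal W$ is then
positive unless $\dot\eta=0$ and $\dot\xi_s=0$. In that case $\dot\xi=0$
by oddness, so $z(\cdot,0)=0$, and $z=0$ by \eqref{trace}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the following standard theorem on gradient maps; see
\cite{Kielhofer} or \cite[Chapter 8]{MW}.

\begin{theorem}\label{thm:grad}
Let $f_\rho(z)$ be a smooth real function near
$(\rho_*,0)\in\R\times\R^n$, with $\nabla f_\rho(0)=0$. Suppose that
$D^2f_\rho(0)$ is nondegenerate for $\rho\ne\rho_*$ and has different
Morse indices on the two sides of $\rho_*$. Then $(\rho_*,0)$ is a limit
of points $(\rho,z)$ with $z\ne0$ and $\nabla f_\rho(z)=0$.
\end{theorem}

The value of $\kappa$ is constant along Gerstner's family, so it cannot
serve as the bifurcation parameter. We prescribe $\mathcal N$ instead,
and let $\kappa$ be an unknown.

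Fix a degenerate value $\rho_*\in(0,1)$. Let $K\subset X\cap\HH_1$ be
the null space of $B_{\rho_*}$ in $\HH_1$. By \eqref{trace},
$(\cdot,\cdot)_S$ is an inner product on $K$. Define $\Pi:\HH\to K$ by
$(\Pi\phi,z)_S=(\phi,z)_S$ for all $z\in K$. Then $\Pi$ vanishes on every
function whose trace on $p=0$ is $2\pi$-periodic.

\begin{lemma}[Reduction]\label{lem:red}
For $(\rho,z)$ near $(\rho_*,0)$ in $\R\times K$, the system
\begin{equation}\label{LS}
\mathcal F(w^\rho+\phi,\kappa)=(0,\zeta|_{p=0}),\qquad
\mathcal N(w^\rho+\phi)=\mathcal N(w^\rho),\qquad \Pi\phi=z
\end{equation}
has a unique solution $(\phi,\kappa,\zeta)\in X\times\R\times K$ near
$(0,1,0)$. It is real analytic in $(\rho,z)$ and equals $(0,1,0)$ when
$z=0$. Put
\[
f_\rho(z)=\mathcal E\big(w^\rho+\phi(\rho,z)\big),\qquad
M(\rho)=D^2f_\rho(0).
\]
Then:
\begin{itemize}
\item[(1)] $\nabla f_\rho(z)=\zeta(\rho,z)$ with respect to
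$(\cdot,\cdot)_S$;
\item[(2)] $M(\rho)$ is nondegenerate exactly when $\rho$ is not
degenerate, and $i(\rho)-\ind M(\rho)$ is constant near $\rho_*$;
\item[(3)] $M(\rho_*)=0$, and $M'(\rho_*)$ is the restriction of
$\partial_\rho B_\rho|_{\rho=\rho_*}$ to $K$.
\end{itemize}
\end{lemma}

\begin{proof}
The linearization of \eqref{LS} at $(\phi,\kappa,\zeta)=(0,1,0)$, for
increments $(\phi',\kappa',\zeta')$ and $z'$, is
\begin{equation}\label{linLS}
B_\rho(\phi',\chi)=\kappa'(w^\rho,\chi)_S+(\zeta',\chi)_S\quad(\chi\in\HH),
\qquad (w^\rho,\phi')_S=0,\qquad \Pi\phi'=z'.
\end{equation}
By Lemma \ref{lem:fred}, the corresponding operator from
$X\times\R\times K$ to $Y^4\times\R\times K$ is Fredholm of index zero.

Take $\chi=\partial_\rho w^\rho\in\HH_0$ in \eqref{linLS}. By
\eqref{Nprime} we get $\kappa'=0$. The $\HH_0$-component of $\phi'$ is
then a null vector of $B_\rho$ that is orthogonal to $w^\rho$. It
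vanishes by Lemma \ref{lem:kernel} and \eqref{Nprime}. Thus
$\phi'\in\HH_1$.

Suppose now that $\rho=\rho_*$. The choice $\chi=\zeta'$ gives
$\zeta'=0$. Hence $\phi'\in K$ and $\phi'=z'$. So the operator is
injective, and therefore invertible. The analytic implicit function
theorem gives the solution.

For $z'\in K$, differentiate the last two equations of \eqref{LS} and
use the first. With $w=w^\rho+\phi$, this gives
\[
Df_\rho(z)z'=\kappa\,\mathcal N'(w)[\phi_zz']+(\zeta,\phi_zz')_S=(\zeta,z')_S,
\]
which is (1).

Let $J_\rho=\phi_z(\rho,0)$, which maps $K$ into $\HH_1$, and let
$\HH'=\HH_1\cap\ker\Pi$. Since $\Pi J_\rho$ is the identity,
$\HH_1=J_\rho K\oplus\HH'$. By \eqref{linLS}, this sum is
$B_\rho$-orthogonal, and
\[
M(\rho)[z',z']=B_\rho(J_\rho z',J_\rho z').
\]
The form $B_{\rho_*}$ is nondegenerate on $\HH'$, which is a complement
of its null space. It is a compact perturbation of a coercive form, so
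it stays nondegenerate on $\HH'$, with constant index, for nearby
$\rho$. This proves (2). Finally, $J_{\rho_*}z'=z'$ is a null vector of
$B_{\rho_*}$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_*\in(0,1)$ be degenerate. By Lemmas \ref{lem:cross} and
\ref{lem:red}(3), $\ind M(\rho)\le m-1$ for $\rho$ slightly larger than
$\rho_*$. Lemma \ref{lem:red}(2) then gives
\[
i(\rho_*+0)-i(\rho_*-0)\le m-1,\qquad i(\rho_*)\le i(\rho_*-0).
\]
Let $\rho_1<\rho_2<\cdots$ be the degenerate values in $(0,1)$ across
which $i$ increases. Suppose that fewer than $j$ of them lie below
$\rho=1-1/(100j^2)$. Since $i(0)=m-1$, we would have
$i(\rho)\le j(m-1)$. But Lemma \ref{lem:cusp} gives
$i(\rho)\ge\frac32j(m-1)$. So $\rho_j$ exists for every $j$, and
$\rho_j<1-1/(100j^2)$. By Lemma \ref{lem:discrete}, $\rho_j\to1$.

Take $\rho_*=\rho_j$. By Lemma \ref{lem:red} and Theorem \ref{thm:grad},
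the point $(\rho_*,0)$ lies in the closure of the semianalytic set
\[
\{(\rho,z):\ z\ne0,\ \zeta(\rho,z)=0\}.
\]
The curve selection lemma \cite{Loj} gives a real-analytic curve
$(\rho(t),z(t))$, $0\le t<1$, that starts at $(\rho_*,0)$ and lies in
this set for $t>0$. After rescaling $t$, it stays as close to
$(\rho_*,0)$ as we please. Put
\[
w^t=w^{\rho(t)}+\phi(\rho(t),z(t)),\qquad \kappa^t=\kappa(\rho(t),z(t)).
\]
Then $\mathcal F(w^t,\kappa^t)=0$. By Lemma \ref{lem:equiv},
$h^t=p+w^t$ is a classical solution with closed paths. This proves (1)
and (2).

The surface $w^t(\cdot,0)$ is $C^2$-close to a trochoid, whose critical
points are nondegenerate. So it has exactly $m$ crests in $\T$, and its
minimal period is $2\pi m/l$ for some divisor $l$ of $m$. For $t>0$ we
have $\Pi w^t=z(t)\ne0$, so the surface is not $2\pi$-periodic. Since
$m$ is prime, $l=1$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}

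Gerstner's wave of wavelength $L$ has $T\equiv L/c$ and $c^2=gL/2\pi$,
so it gives equality. The last assertion of the theorem follows from the
first by \eqref{closed}. It remains to prove \eqref{periodineq} and to
analyze equality. We return to physical units and allow overhanging
streamlines.

\smallskip
\noindent\textbf{Step 1: The Bernoulli constant.}
Let $V=(\psi_y,-\psi_x)$. By \eqref{stream} and \eqref{pressure},
$(V\cdot\nabla)V=-\nabla\widetilde P$. So the continuous field
$V_2V+(0,\widetilde P)$ is divergence free. Orient the streamlines from
left to right. Since $V$ is tangent to them,
$\int_{\Sigma_p}\widetilde P\dd x$ is independent of $p$. At $p=0$ it
equals $gL\bar y$, where $\bar y=L^{-1}\int_{\Sigma_0}y\dd x$.

Deep streamlines are graphs on which $|\nabla\psi|\to c$. Letting
$p\to-\infty$, we find that $\Gamma_\infty=\lim_{p\to-\infty}\Gamma(p)$
exists and
\begin{equation}\label{Q}
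\tfrac12Q=g\bar y+\tfrac12c^2-\Gamma_\infty.
\end{equation}
In the height formulation this is the mean-flux identity used in
\cite{GWYZ}.

Let $\mathcal C(p)=\int_{\Sigma_p}|\nabla\psi|\dd s$. The divergence
theorem and the coarea formula give $\mathcal C'=T\Gamma'$ almost
everywhere, and $\mathcal C$ is locally Lipschitz. As $p\to-\infty$, we
have $\mathcal C\to cL$ and $T\to L/c$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{CT}
\mathcal C(p)T(p)\ge|\Sigma_p|^2\ge L^2.
\end{equation}
Write $T_0=T(0)$, $\mathcal C_0=\mathcal C(0)$ and $\sigma=L/T_0$. Since
$T$ is continuous and nondecreasing, integration by parts and
\eqref{CT} give
\begin{equation}\label{Ginf}
-\Gamma_\infty=\frac{\mathcal C_0}{T_0}-c^2+\int_{-\infty}^0\frac{\mathcal C}{T^2}\dd T
\ge\frac{\mathcal C_0}{T_0}-c^2+\int_{-\infty}^0\frac{L^2}{T^3}\dd T
=\frac{\mathcal C_0}{T_0}-\frac{c^2+\sigma^2}2.
\end{equation}

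\smallskip
\noindent\textbf{Step 2: The inequality.}
Let $(x(t),y(t))$ be the path of a surface particle with time reversed,
so that $x(t+T_0)=x(t)+L$. Denote time averages by $[\,\cdot\,]$. Put
$\xi=x-\sigma t$ and $\eta=y-[y]$. Then
\[
\frac{\mathcal C_0}{T_0}=[\dot x^2+\dot y^2]=\sigma^2+[\dot\xi^2+\dot\eta^2],
\qquad \bar y=[y]+\frac1\sigma[\eta\dot\xi].
\]
The time average of Bernoulli's condition is
$\mathcal C_0/2T_0+g[y]=Q/2$. Together with \eqref{Q} and \eqref{Ginf},
it gives
\begin{equation}\label{upper}
[\dot\xi^2+\dot\eta^2]\le-\frac{2g}\sigma[\eta\dot\xi].
\end{equation}
With $\omega=2\pi/T_0$, Wirtinger's inequality gives
\begin{equation}\label{lower}
[\dot\xi^2+\dot\eta^2]+2\omega[\eta\dot\xi]
=[(\dot\xi+\omega\eta)^2]+[\dot\eta^2-\omega^2\eta^2]\ge0.
\end{equation}
The surface is not flat, so \eqref{upper} shows that
$[\eta\dot\xi]<0$. Comparing \eqref{upper} with \eqref{lower}, we obtain
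$\omega\le g/\sigma$. This is \eqref{periodineq}.

\smallskip
\noindent\textbf{Step 3: The streamlines in the case of equality.}
Assume that $\omega=g/\sigma$. Then equality holds in \eqref{Ginf} and
\eqref{lower}. Put $k=2\pi/L$ and $a=\omega t$. After translations in
$t$ and $x$, equality in \eqref{lower} gives
\[
kx=a-\rho\sin a,\qquad k\eta=\rho\cos a
\]
for some $\rho>0$. The case $\rho=1$ has a stagnation point, and the
curve crosses itself when $\rho>1$. Hence $\rho<1$.

Write $-V=|V|(\cos\theta,\sin\theta)$, with $\theta$ continuous on the
simply connected set $\overline\Omega$. The function $\theta$ is bounded
and periodic, and $|V|$ is bounded above and below by positive
constants. From $\dv V=0$ and $(V\cdot\nabla)V=-\nabla\widetilde P$ we
get
\begin{equation}\label{angle}
|V|^2\nabla\theta=V_1\nabla V_2-V_2\nabla V_1=(-\widetilde P_y,\widetilde P_x).
\end{equation}
Thus $\dv(|V|^2\nabla\theta)=0$, an equation that was used for rigidity
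in \cite{HN}.

Fix $p\le0$ and $\theta_0>\max_{\Sigma_p}\theta$. In the region below
$\Sigma_p$, test this equation with $\chi(y)^2(\theta-\theta_0)_+$. Here
$\chi=1$ for $y>-R$, $\chi=0$ for $y<-2R$, and $|\chi'|\le1/R$. For
large $R$ this gives $\int\chi^2|\nabla(\theta-\theta_0)_+|^2\le C/R$.
Let $R\to\infty$, and argue in the same way for $-\theta$. We obtain
\begin{equation}\label{maxp}
\min_{\Sigma_p}\theta\le\theta\le\max_{\Sigma_p}\theta\qquad\text{below }\Sigma_p.
\end{equation}
On the trochoid $\Sigma_0$ we have $\cos\theta>0$. Hence $\cos\theta>0$,
that is $\psi_y<0$, throughout $\overline\Omega$.

Suppose that $T$ is not constant. Equality in \eqref{Ginf} then forces
equality in \eqref{CT} for some $p$, so that $\Sigma_p$ is a horizontal
line. By \eqref{maxp}, $\theta$ is constant below it. By \eqref{angle},
the map $\widetilde P+i\theta$ is quasiregular. Such a map is constant
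or open \cite[Section 5.5]{AIM}. So $\theta$ is constant in $\Omega$,
which is impossible since $S$ is not flat. Therefore $T\equiv L/c$ and
$c^2=g/k$.

\smallskip
\noindent\textbf{Step 4: The interior flow.}
Rescale so that $k=c=\kappa=1$. By Lemma \ref{lem:equiv}, the wave gives
a weak solution $w\in C^1(\overline D)$ of \eqref{proj} with
$\nabla w\to0$ as $p\to-\infty$. By Step 3, $w=w^\rho$ on $p=0$.

The function $\phi=w-w^\rho$ has zero mean and $\nabla\phi\to0$. Hence
$\phi\to0$ uniformly as $p\to-\infty$. Test the difference of the two
equations with $\phi$ on $\T\times(-R,0)$. Since $\phi$ has zero mean,
the projection $\PP$ may be dropped, and
\[
\int_{-R}^0\!\int_\T\big(DF(\nabla w)-DF(\nabla w^\rho)\big)\cdot\nabla\phi\dd q\dd p
=-\int_{p=-R}\big(F_2(\nabla w)-F_2(\nabla w^\rho)\big)\phi\dd q.
\]
The right side tends to zero as $R\to\infty$. Since $F$ is strictly
convex, $\nabla\phi\equiv0$. Thus $w=w^\rho$, and the wave is
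Gerstner's.\qed

\end{document}
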